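\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\Span}{\operatorname{span}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{The Inverse Boundary Problem for Plabic Networks on a Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A plabic network in a disk is determined by its boundary measurements up to Postnikov's local transformations. On a cylinder, Chepuri showed that the weights on a fixed graph with two parallel closed strands are determined up to the plabic R-matrix. We solve the inverse boundary problem for all plabic networks on a cylinder. Suppose first that the graph comes from a Postnikov diagram with $k$ closed strands in one direction and $\ell$ in the other, and that some directed path crosses the cylinder. Then the measurements determine such a graph up to moves, and the fibers of the boundary measurement map are exactly the orbits of an action of $S_k\times S_\ell$ by plabic R-matrices. For arbitrary networks, local transformations and R-matrices do not suffice. We add two kinds of transformation and prove that the resulting list is complete.
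\end{abstract}

\section{Introduction}

Postnikov~\cite{P} proved that two plabic networks in a disk have the same boundary measurements exactly when they are related by a short list of local moves and reductions. Gekhtman, Shapiro, and Vainshtein~\cite{GSV} defined boundary measurements on a cylinder, where this list is no longer enough. Chepuri~\cite{C} studied one missing transformation, the plabic R-matrix, which acts on two parallel closed strands. For a fixed cylindric 2-loop graph, she proved that a weighting shares its measurements only with its image under this involution. In this paper we allow any number of closed strands in both directions, then let the graph vary, and finally remove all assumptions on the graph.

The closest earlier result with many loops is due to Lam and Pylyavskyy~\cite{LP1,LP2}. They parametrize the totally nonnegative part of the rational unipotent loop group by networks whose wires all run from one boundary circle to the other, uniquely up to permutations of whirls and of curls. Their networks are essentially our cores with bridges of one kind attached. In a general plabic graph the two circles may carry different numbers of vertices, and strands may return to the circle they start on or cross themselves. Most of our work consists of reducing such a graph to a core. For this we adapt the bridge decompositions used in the disk~\cite{ABCGPT,L}. On the torus, move-equivalence classes of graphs were classified by Goncharov and Kenyon~\cite{GK} and by Galashin and George~\cite{GG}, and the group generated by moves and R-matrices was computed by George and Ramassamy~\cite{GR}. We treat only the cylinder, and all weights are positive.

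{\bf Section~\ref{sec:bg}.} We recall boundary measurements and express them through flows.

{\bf Section~\ref{sec:plabic}.} We review moves, strands, and the plabic R-matrix, and define cores.

{\bf Section~\ref{sec:main}.} We introduce unwinding and pruning and state the main results. Theorem~\ref{thm:all} gives a complete list of transformations for arbitrary networks. Theorem~\ref{thm:fibers} describes the fibers for graphs of Postnikov diagrams, and its case $k=2$, $\ell=0$ recovers the uniqueness statements in Theorems 4.13 and 4.18 of~\cite{C}. Proposition~\ref{prop:needed} shows that neither new kind of transformation can be dropped.

{\bf Section~\ref{sec:standard}.} We define standard graphs, which serve as normal forms, and prove an exchange property for them.

The remaining sections contain the proofs. Section~\ref{sec:exist} reduces every graph to a standard one, Section~\ref{sec:unique} recovers a standard network from its measurements, Section~\ref{sec:mainproof} deduces the main theorems, and Section~\ref{sec:spiral} deals with spirals.

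\section{Planar directed networks on a cylinder}\label{sec:bg}

We draw the cylinder as a rectangle whose top and bottom are glued along the \emph{cut}. The boundary vertices are numbered $1,\dots,n$, first down the left side and then up the right side. Those on the left form the set $L$, and those on the right the set $R$.

\begin{defn}
A \emph{plabic graph} is a finite graph embedded in the cylinder, up to isotopy fixing the boundary, with boundary vertices of degree 1 and with black and white internal vertices. An orientation is \emph{perfect} if every black vertex has exactly one outgoing edge and every white vertex has exactly one incoming edge. We call that edge \emph{special} at the vertex. A \emph{leaf} is an internal vertex of degree 1, and a \emph{lollipop} is a leaf adjacent to a boundary vertex.

A \emph{weighting} gives each directed edge a weight $w_e>0$, the reversed edge having weight $w_e^{-1}$. Weightings are taken modulo gauge transformations at internal vertices. A \emph{network} is a plabic graph with a weighting.
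\end{defn}

All our graphs are assumed to have a perfect orientation, since otherwise there is nothing to measure. For a path or a union of paths $P$, let $w_P$ be the product of its edge weights, and let $\inn(P)$ be the number of its upward crossings of the cut minus the number of its downward crossings.

\begin{defn}[\cite{GSV}]
Fix a perfect orientation with source set $I$. Close a directed path $P$ from $i\in I$ to $j\notin I$ into a curve $C_P$ by returning along the boundary, using the cut if $i$ and $j$ are on different sides. Let $\operatorname{wind}(C_P)$ be its rotation number when the cylinder is drawn as a planar annulus. The \emph{boundary measurement} is the rational function
$$M_{ij}(\zeta)=\sum_{P}(-1)^{\operatorname{wind}(C_P)-1}\zeta^{\inn(P)}w_P .$$
The $I\times[n]$ matrix $A(N)$ has the identity in the columns $I$. Its other entries are $(-1)^sM_{ij}$, where $s$ counts the sources strictly between $i$ and $j$.
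\end{defn}

A \emph{flow} is a vertex-disjoint union of simple directed cycles and simple paths from sources to sinks. Every perfect orientation arises from the fixed one by reversing a unique flow. Put
$$Z_J(\zeta)=\sum_F w_F\,\zeta^{\inn(F)},\qquad D_J(\zeta)=Z_J\big((-1)^{|J\cap R|}\zeta\big),$$
where $F$ runs over the flows whose reversal gives the source set $J$. We write $\doteq$ for equality up to a factor $c\zeta^a$ with $c>0$. For the vector $Z=(Z_J)$, the factor must be the same for all $J$.

Up to a common factor, $Z_J$ is the sum of $\prod_e(w_e\zeta^{\inn(e)})^{-1/2}$ over the perfect orientations with source set $J$. So, up to $\doteq$, the vector $Z$ does not depend on the fixed orientation. For the same reason, gluing two networks along a circle multiplies their vectors $Z$, viewed as matrices indexed by the directions of the left and of the right boundary edges.

The next lemma is a form of the flow formula of Talaska and Machacek~\cite{T,M}, with the signs made explicit.

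\begin{lemma}\label{lem:flow}
The maximal minor of $A(N)$ in the columns $J$ is $Z_J((-1)^d\zeta)/Z_I(\zeta)$, where $d=|J\cap R|-|I\cap R|$.
\end{lemma}
\begin{proof}
Draw the annulus with the left circle outside, and prolong the right boundary edges to that circle by parallel arcs along the cut. We get a network with crossings in a half-plane, with the vertices $1,\dots,n$ in order on its boundary. By Whitney's formula for rotation numbers, the sign of $P$ in $M_{ij}$ is $(-1)^{c(P)}$, where $c(P)$ counts the self-crossings of the prolonged path, drawn generically.

Make all edges tangent to one fixed direction at the internal vertices, and sign each edge by the parity of its number of turns. A simple cycle then has sign $-1$, and a path from $i$ to $j$ has sign $\operatorname{sgn}(j-i)(-1)^{c(P)}$. The matrix of signed path sums differs from $((-1)^sM_{ij})$ only in the signs of rows and columns.

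By \cite[Theorem 2.5]{T}, a minor of the path matrix of any directed graph is a sum over flows with the given endpoints, divided by a sum over flows consisting only of cycles. Each flow carries the sign of its permutation and a factor $-1$ for each cycle. Here the cycle signs cancel, so the denominator is $Z_I$. In the expansion of a maximal minor of $A(N)$, a product of entries $M_{ij}$ has one factor $-1$ for every two interlaced pairs $(i,j)$ \cite[Section 5]{P}. Hence the sign of a flow is the parity of the total number of crossings of its prolonged paths.

These crossings all come from the added arcs. The number of arcs used is congruent to $d$ modulo 2, and each arc meets the paths wherever they cross the cut. If $d$ is odd, some path joins the two sides, so all cycles of the flow are contractible. In every case the sign is $(-1)^{d\,\inn(F)}$.
\end{proof}

Thus the $D_J$ are Pl\"ucker coordinates of $A(N)$, evaluated at $(-1)^{|I\cap R|}\zeta$. Reversing a cycle that goes around the cylinder multiplies $Z$ by some $c\zeta^{\pm1}$, and so negates the $M_{ij}$ with $i$ and $j$ on different sides. A statement about unoriented networks has to ignore this one sign.

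\begin{defn}
Two networks \emph{have the same measurements} if their vectors $(D_J)$ are proportional over $\R(\zeta)$, possibly after multiplying one of them by $(-1)^{|J\cap R|}$. Equivalently, they have perfect orientations with the same sources and the same $M_{ij}$, up to the sign just described.

A graph is \emph{conducting} if some directed path joins its two sides.
\end{defn}

A graph is conducting exactly when $|J\cap R|$ is not constant on $\{J: Z_J\ne0\}$. So this property depends only on the measurements.

\section{Plabic networks}\label{sec:plabic}

We use the moves and reductions of \cite[Section 12]{P}, each performed inside a disk.
\begin{enumerate}
\item[(M1)] Exchange the colors on a square face with trivalent vertices of alternating colors.
\item[(M2)] Contract or uncontract an edge between two distinct vertices of the same color.
\item[(M3)] Insert or remove a vertex of degree 2.
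\item[(R1)] Replace a digon with trivalent vertices of opposite colors by an edge.
\item[(R2)] If a leaf has a neighbor of the opposite color and of degree at least 3, delete both, and end the neighbor's other edges in leaves colored like the deleted leaf.
\item[(R3)] Delete a component consisting of a black leaf and a white leaf.
\end{enumerate}
Each comes with a map on weightings that preserves $Z$ up to $\doteq$. This map is bijective for a move and surjective for a reduction. We write $G\sim G'$ for graphs related by moves.

A \emph{strand} turns maximally right at black vertices and maximally left at white vertices. The \emph{weight} of a closed strand is the product of the edge weights along it. Moves preserve the closed strands and their weights (see~\cite{GK}).

\begin{defn}
A graph is \emph{minimal} if its only leaves are lollipops and, on the universal cover,
\begin{enumerate}[(1)]
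\item no strand is closed,
\item no strand uses an edge twice, except at a lollipop,
\item no two strands pass through two common edges in the same order, where only edges with ends of opposite colors are counted.
\end{enumerate}
\end{defn}

The graphs of Postnikov diagrams on a cylinder are minimal, and so in particular are the cylindric $k$-loop graphs of~\cite{C}. By \cite[Theorem 13.2]{P}, conditions (1)--(3) say that every piece cut out of the cover by a disk is reduced. Hence moves that create no leaves preserve minimality. We avoid the word ``reduced'' for the graph itself, because on a surface a graph that admits no reduction need not be minimal (see~\cite{GG} for the torus).

A closed strand of a minimal graph goes around the cylinder exactly once, either upward or downward. Indeed, a strand going around several times crosses itself. Then either one of its lifts crosses itself, or two of its lifts cross infinitely often in the same order.

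\begin{defn}
A \emph{string} on $r\ge1$ wires is a cycle around the cylinder with $2r$ trivalent vertices of alternating colors. It is \emph{positive} if the third edges go left from the black vertices and right from the white ones, and \emph{negative} if the reverse holds; we use only these two kinds. A \emph{core} on $r$ wires is a concatenation of any number of strings on $r$ wires. A core with no strings consists of $r\ge0$ disjoint edges crossing the cylinder.
\end{defn}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9,line width=0.35mm]
\fill[gray!25] (0,0) rectangle (2,3);
\draw[dashed] (0,0)--(2,0) (0,3)--(2,3);
\draw (1,0)--(1,3) (0,0.4)--(1,0.4) (0,1.9)--(1,1.9) (1,1.1)--(2,1.1) (1,2.6)--(2,2.6);
\foreach \y in {0.4,1.9} \draw[fill=black] (1,\y) circle (0.09);
\foreach \y in {1.1,2.6} \draw[fill=white] (1,\y) circle (0.09);
\begin{scope}[xshift=4cm]
\fill[gray!25] (0,0) rectangle (5,3);
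\draw[dashed] (0,0)--(5,0) (0,3)--(5,3);
\draw (0,2)--(5,2) (0.4,1)--(4.6,1) (1,1)--(1,2) (3,1)--(3,2)
 (2,2)--(2,3) (2,0)--(2,1) (4,2)--(4,3) (4,0)--(4,1);
\foreach \x/\y in {0.4/1,1/1,2/2,3/1,4/2} \draw[fill=white] (\x,\y) circle (0.09);
\foreach \x/\y in {1/2,2/1,3/2,4/1,4.6/1} \draw[fill=black] (\x,\y) circle (0.09);
\end{scope}
\end{tikzpicture}
\caption{A positive string on two wires, and a spiral with two turns on one wire.}
\label{fig}
\end{figure}

A positive string carries an upward closed strand and a negative string a downward one. Let $\sigma$ be the symmetry that turns the rectangle upside down and exchanges the colors. It takes strands to strands and changes the sign of each string. If we also reverse all directed edges, it merely permutes the $Z_J$.

\begin{lemma}\label{lem:core}
Consider a network on a core with $r\ge1$ whose upward and downward closed strands have weights $\mu_1,\dots,\mu_k$ and $\nu_1,\dots,\nu_\ell$. Then
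$$Z_L\doteq\prod_a(1+\mu_a\zeta),\qquad Z_R\doteq\prod_b(1+\nu_b\zeta^{-1}).$$
Two networks on cores with the same measurements satisfy $Z\doteq Z'$.
\end{lemma}
\begin{proof}
If the source set is $L$, all wires point to the right. A positive string is then a directed cycle, in either direction, and the edges of a negative string point from white to black. This gives $Z_L$, and $Z_R$ is found in the same way.

Choose $i\in L$ and $j\in R$ joined by a path, and put $J=L-i+j$. All nonzero roots of $D_L$ are negative, while $D_J(\zeta)=Z_J(-\zeta)$ is positive for $\zeta<0$. So the entries of $D$ have no common factor in $\R[\zeta^{\pm1}]$. Two proportional vectors with this property differ by a monomial, and positivity of the coefficients of $Z$ removes the signs.
\end{proof}

\begin{thm}[Theorem 4.13 and Section 9 of~\cite{C}]\label{thm:R}
On a core with two strings of the same sign, the plabic R-matrix is an involution of the weightings that preserves the measurements and exchanges the weights of the two closed strands.
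\end{thm}

By Lemma~\ref{lem:core} the R-matrix preserves $Z$, so it may be applied to two such strings inside any network. We need it only in this form, where it is the whurl relation of~\cite{LP2}.

\section{The inverse boundary problem}\label{sec:main}

\begin{defn}
Let $r\ge1$, $m\ge2$, and $p=r+1$. Draw $p$ horizontal wires, numbered upward modulo $p$. For $j=0,\dots,mp-1$, working from left to right, add a vertical edge from a new white vertex on wire $j$ up to a new black vertex on wire $j+1$. Detach wire $0$ from the boundary, ending it in a white leaf on the left and a black leaf on the right. This graph and its image under $\sigma$ are the \emph{spirals} with $m$ turns on $r$ wires (see Figure~\ref{fig}).
\end{defn}

The strand leaving the white leaf climbs every vertical edge and returns along wire $0$. It is closed and goes around the cylinder $m$ times.

\begin{prop}\label{prop:unwind}
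For each spiral with $m$ turns there is a core with $m$ strings of equal sign such that every weighting of the spiral has the same $Z$, up to $\doteq$, as some weighting of the core.
\end{prop}

See Section~\ref{sec:spiral} for proof. We can now define the two new transformations.
\begin{enumerate}
\item[(U)] \emph{Unwinding.} Replace a spiral lying between two circles around the cylinder by a core as in Proposition~\ref{prop:unwind}.
\item[(P)] \emph{Pruning.} Suppose the part of the graph between two circles around the cylinder contains a cycle, and all edges crossing the circles point into it, or all point out of it. Delete this part. End those edges in white leaves in the first case and in black leaves in the second.
\end{enumerate}
The condition in (P) does not depend on the perfect orientation, since all perfect orientations of the deleted part have the same number of sources. No path from a source to a sink meets that part. So pruning preserves the measurements, and it never applies to a conducting graph.

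\begin{thm}\label{thm:all}
Two plabic networks on a cylinder have the same measurements if and only if they are related by moves, reductions, plabic R-matrices, unwindings, prunings, and their inverses.
\end{thm}

\begin{thm}\label{thm:fibers}
Let $G$ be a minimal graph with $k$ upward and $\ell$ downward closed strands. If $G$ is conducting, the following hold.
\begin{enumerate}
\item There is a unique action of $S_k\times S_\ell$ on the weightings of $G$ that preserves the measurements and permutes the weights of the upward and of the downward closed strands. It is generated by plabic R-matrices conjugated by moves.
\item Two weightings of $G$ have the same measurements if and only if they lie in the same orbit. In particular, a generic fiber has exactly $k!\,\ell!$ elements.
\item A network on $G$ and a network on any other minimal graph have the same measurements if and only if they are related by moves and plabic R-matrices.
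\end{enumerate}
If $G$ is not conducting, then either the measurements determine the weighting or every fiber is infinite. The second alternative holds whenever $k+\ell>0$.
\end{thm}

See Section~\ref{sec:mainproof} for the proofs of both theorems.

\begin{prop}\label{prop:needed}
For every $m\ge2$, a network on a spiral with $m$ turns on one wire cannot be joined to its unwinding by the transformations of Theorem~\ref{thm:all} other than (U) and its inverse. Theorem~\ref{thm:all} also fails without (P).
\end{prop}

See Section~\ref{sec:spiral} for proof.

\begin{ex}
A core on one wire has the single measurement
$$M_{12}=c\,\zeta^{h}\,\frac{\prod_b(1-\nu_b\zeta^{-1})}{\prod_a(1+\mu_a\zeta)}$$
for some $c\ne0$ and $h\in\Z$. The group $S_k\times S_\ell$ reorders the poles and the zeros. The spiral of Figure~\ref{fig}, with all weights 1 and its source on the right, has measurement $1-3\zeta+\zeta^2$. Unwinding it amounts to factoring this polynomial.
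\end{ex}

\section{Standard graphs}\label{sec:standard}

The boundary vertices of the universal cover lie on two lines. We order them clockwise, that is, up the left line and down the right line. Unrolling this cyclic order gives a totally ordered set $\Omega$ made of alternating copies of the two lines. For $i\in\Omega$, let $i+1$ be the next vertex on the same line, and let $i^*$ be the same vertex one full turn later. Write $i\equiv j$ if $i$ and $j$ lie over the same vertex of the cylinder.

\begin{defn}
Suppose $i\not\equiv i+1$. The graph $X_iG$ is obtained from $G$ by adding an edge, called a \emph{bridge}, from a new white vertex on the boundary edge at $i$ to a new black vertex on the boundary edge at $i+1$. The graph $Y_iG$ is defined in the same way with the colors exchanged. We write $\circ_iG$ or $\bullet_iG$ for the result of inserting a new boundary vertex $i$ with a white or black lollipop. In a word of such operations, the leftmost letter is nearest the boundary.
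\end{defn}

\begin{lemma}\label{lem:rel}
The following relations hold.
\begin{enumerate}[(a)]
\item Bridges with no wire in common commute, and $X_iY_j\sim Y_jX_i$ for all $i,j$. On a side with at least three vertices, $X_iX_{i+1}X_i\sim X_{i+1}X_iX_{i+1}$.
\item $X_i\circ_i\sim Y_i\circ_{i+1}$ and $X_i\bullet_{i+1}\sim Y_i\bullet_i$. These split one wire in two at a black and at a white trivalent vertex, respectively.
\item Moves carry a bridge from one side of a string to the other. A bridge $X$ on one side of a core becomes a bridge $Y$ on the other side, and conversely.
\item Two adjacent strings of opposite signs can be exchanged by moves.
\item $X_iX_i$ reduces to $X_i$. If an end of a bridge is adjacent to a leaf of the opposite color, the bridge can be erased by moves and a reduction.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the braid relation and $X_iY_i\sim Y_iX_i$ are square moves, up to (M2). The other cases, and (b), use only (M2) and (M3). In (c), one end of the bridge has the color of its neighbor on the string. After (M2) there, the bridge, one wire, and two edges of the string bound a square. Apply (M1) and then (M2); compare \cite[Section 8.2]{C}.

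In (d), the $r$ edges between the strings are unicolored. Contract them and uncontract them vertically to get a cyclic chain of $r$ squares. Apply (M1) to each square, contract the vertical edges, and uncontract them horizontally. The two parts of (e) are (R1) and (R2), combined with (M2) and (M3).
\end{proof}

Let $f(i)$ be the end of the strand starting at $i$, chosen in $\Omega$ so that $i\le f(i)\le i^*$. We put $f(i)=i$ at a black lollipop and $f(i)=i^*$ at a white one. Call $i$ a \emph{descent} if $f(i)>f(i+1)$, and an \emph{ascent} otherwise. Attaching $X_i$ at a descent exchanges the values $f(i)$ and $f(i+1)$, and likewise at all $j\equiv i$. Afterwards neither of these two strands ends where it starts.

\begin{defn}
A graph is \emph{standard of size $s$} if it is built from a core in $s$ steps, each of which inserts a lollipop or attaches a bridge $X_i$ at a descent, on either side.
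\end{defn}

The symmetry $\sigma$ preserves bridges of type $X$, descents, and standard graphs. The closed strands of a standard graph are those of its core.

\begin{lemma}\label{lem:facts}
Let $G$ be standard, with a core on $r$ wires.
\begin{enumerate}[(a)]
\item If $f(i)\in\{i,i^*\}$, there is a lollipop at $i$. Removing it leaves a standard graph of size one less.
\item Exactly $r$ strands cross the cylinder in each direction. The number of sources is $r$ plus the number of strands on the cylinder for which $f(i)$ lies on the line of $i^*$.
\item If the side of $i$ has $p$ vertices, the strand from $i$ crosses the cylinder if and only if $f(i+p)<f(i)$.
\item A nonempty side without lollipops has a descent.
\item $G$ has size $0$ if and only if it has no lollipops and no ascents.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a), (b), and (e) follow by inspecting the steps of the construction. Part (c) holds because a deck transformation moves one line clockwise and the other counterclockwise.

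If (d) failed, then by (c) no strand would leave that side, so $r=0$. Moreover $f$ would act on that side as an increasing bijection, and hence as a nonzero shift. The sum of $\inn$ over the strands starting there would then be nonzero. But this sum is zero for the empty core, and no step changes it.
\end{proof}

\begin{lemma}[Exchange property]\label{lem:exchange}
Let $G$ be standard of size $s$, and let $i$ be an ascent with no lollipop at $i$ or $i+1$. Then $G\sim X_iG'$, where $G'$ is standard of size $s-1$ and has a descent at $i$.
\end{lemma}
\begin{proof}
We use induction on $s$. A lollipop can be removed and put back, so assume there is none. Then $G=X_jH$ with $H$ standard of size $s-1$. If $j\equiv i$ we are done. If the two bridges have no wire in common, apply induction to $H$ and commute them. Using $\sigma$, we are left with $j=i+1$. By Lemma~\ref{lem:facts}(d) the side has at least three vertices. Let $a<b<c$ be the values of $f$ at $i,i+1,i+2$, so that $H$ has the values $(a,c,b)$. Below, $X'$ is the bridge of type $X$ from $i$ to $i+2$ in a graph from which $i+1$ has been removed.

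Suppose $c=(i+1)^*$. Then $H=\circ_{i+1}H'$, and $i+2\le a<b\le i^*$. By induction $H'\sim X'H''$, where $H''$ has the values $(b,a)$. The black end of $X'$ is adjacent to the black trivalent vertex $X_{i+1}\circ_{i+1}$, so (M2) gives
$$G\sim X_{i+1}\circ_{i+1}X'H''\sim X_i\,(X_{i+1}\circ_{i+1}H'').$$

Otherwise, induction gives $H\sim X_iH'$, where $H'$ has the values $(c,a,b)$. If $a=i+1$, then $H'=\bullet_{i+1}H''$, and (M2) at two white vertices gives
$$G\sim X_{i+1}X_i\bullet_{i+1}H''\sim X_i\,(\bullet_{i+1}X'H'').$$
If $a\ne i+1$, induction gives $H'\sim X_{i+1}H''$, where $H''$ has the values $(c,b,a)$, and
$$G\sim X_{i+1}X_iX_{i+1}H''\sim X_i\,(X_{i+1}X_iH'').$$
In each case every bridge in the last expression is attached at a descent, and the graph in parentheses has size $s-1$.
\end{proof}

\begin{thm}\label{thm:exist}
Every graph can be transformed into a standard graph by moves, reductions, unwindings, and prunings, without using the inverses of the last three.
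\end{thm}

See Section~\ref{sec:exist} for proof.

\begin{thm}\label{thm:unique}
Let $N$ and $N'$ be networks on standard graphs with the same measurements.
\begin{enumerate}
\item They are related by moves and plabic R-matrices. In particular, the weights of their upward closed strands agree up to order, and so do the weights of their downward closed strands.
\item If they have the same graph and each closed strand has the same weight in both, then $N=N'$.
\end{enumerate}
\end{thm}

See Section~\ref{sec:unique} for proof.

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

Call a graph \emph{good} if it satisfies the conclusion of Theorem~\ref{thm:exist}.

A graph whose boundary vertices are all sources, or all sinks, is good. If it has a cycle, prune it. If it is a forest, use (M2), (M3), (R2), and (R3) to remove all leaves other than lollipops. Only lollipops then remain, because any other component would contain a path from a source to a sink.

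\begin{lemma}\label{lem:bridge}
Inserting a lollipop in a good graph, or attaching a bridge $X_i$ or $Y_i$ to it, gives a good graph.
\end{lemma}
\begin{proof}
We may assume that the given graph $G$ is standard. There is nothing to prove for a lollipop, or for $X_i$ at a descent. Let $i$ be an ascent. If there is a black lollipop at $i$ or a white one at $i+1$, then $X_i$ is erased by Lemma~\ref{lem:rel}(e). Otherwise $i<f(i)<f(i+1)<(i+1)^*$, so neither vertex has a lollipop. Then $X_iG\sim X_iX_iG'$ by Lemma~\ref{lem:exchange}, and this reduces to $X_iG'$.

For $Y_i$ we use induction on the size of $G$. If $G$ is a core, Lemma~\ref{lem:rel}(c) turns $Y_i$ into a bridge of type $X$. If the last step in building $G$ is a bridge, or a lollipop away from $i$ and $i+1$, it commutes with $Y_i$. If it is a lollipop at $i$ or $i+1$, then $Y_i$ is either erased or turned into $X_i$ by Lemma~\ref{lem:rel}(b).
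\end{proof}

To \emph{cap} a boundary vertex is to move it into the interior and make it a leaf.

\begin{lemma}\label{lem:cap}
If capping a left boundary vertex of a good graph gives a perfectly orientable graph, then that graph is good.
\end{lemma}
\begin{proof}
We may assume that the given graph $G$ is standard, and we use induction on its size. Using $\sigma$, assume that the leaf is white. Number the left line by the integers so that $0$ is capped. Let $p=|L|$, and write $KG$ for the capped graph. We use Lemma~\ref{lem:bridge} freely.

\emph{Step 1: cases that simplify.} A lollipop at $0$ must be black, and it is deleted together with the cap by (R3). Any other lollipop commutes with $K$. So assume there are no lollipops. If $j\not\equiv0$ is an ascent on either side, write $G\sim X_jH$. Then $X_j$ commutes with $K$, or is erased if $j\equiv-1$, and induction applies. So assume there is no such ascent. Then $|R|=r$ by Lemma~\ref{lem:facts}(c). If $0$ is a descent, then $G$ is a core, which is covered by Step 3. So let $G\sim X_0H$. We dispose of three more cases, in order.

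If $f(1)=0^*$, then $H=\circ_0H'$ and $KG\sim KY_0\circ_1H'$. The bridge is erased and induction applies.

If $p\ge3$ and $f(-1)<f(1)$, then $H\sim X_{-1}H'$. Now $KX_0$ is a black trivalent vertex, and it is adjacent to the black end of $X_{-1}$. By (M2), $KG\sim X'KX_0H'$, where $X'$ is a bridge from $-1$ to $1$. Since $f(-1)>f(0)$, the graph $X_0H'$ is standard. It is smaller than $G$, so induction applies.

If $p=2$ and $f(-1)<f(1)$, the strand from $1$ does not cross the cylinder, so $r\le1$. If $r=0$, then $KG$ has just one boundary vertex, so it is good. If $r=1$, the strand from $0$ crosses the cylinder, and $f(1)>f(0)$ lies on the line of $1^*$. By Lemma~\ref{lem:facts}(b), two of the three boundary vertices of $G$ are sources. The cap forces $0$ to be a sink. So all boundary vertices of $KG$ are sources, and $KG$ is good.

\emph{Step 2: the remaining graphs.} Now $f(-1)>f(1)$, so $f$ is decreasing on the integers not divisible by $p$. The strands starting at these integers cross the cylinder, by Lemma~\ref{lem:facts}(c). Remove $X_0,X_1,\dots$ in turn by Lemma~\ref{lem:exchange}. After $e$ removals the value $f(0)$ sits at position $e$, position $e-1$ is a descent, and the other values are still in decreasing order. So an ascent or a lollipop can occur only at $e$. A lollipop there is black, as $f(0)<0^*$, and removing it leaves no ascent. The process therefore ends with
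$$G\sim X_0X_1\cdots X_{e-1}C\qquad\text{or}\qquad G\sim X_0X_1\cdots X_{e-1}\bullet_eC,$$
where $C$ is a core on $p$ wires in the first case and on $p-1\ge1$ wires in the second.

\emph{Step 3: the first case, including $e=0$.} If $p=1$, then $KG$ has one boundary vertex. Let $p\ge2$. Move the bridges to the right side by Lemma~\ref{lem:rel}(c), so that the leaf meets the first string, if there is one.

If the leaf meets a white vertex, both disappear by (M2) and (M3), and the two neighboring black vertices merge. We obtain a string on $p-1$ wires followed by a black trivalent vertex, which is a bridge with a white cap. If the leaf meets a black vertex, (R2) opens the string, and what remains is $KX_0X_1\cdots X_{p-2}$ up to (M3) and renumbering.

In both cases, move the new bridges to the right side. A white leaf now meets the second string, and we repeat. In the end we have a core on $p-1$ wires with a lollipop and some bridges added on the right. This graph is good.

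\emph{Step 4: the second case.} Write $e=mp+h$ with $0\le h<p$. Applying Lemma~\ref{lem:rel}(b) and (a) $h$ times gives
$$G\sim Y_{e-1}Y_{e-2}\cdots Y_{mp}\;X_0X_1\cdots X_{mp-1}\bullet_{mp}C.$$
The bridges $Y_j$ with $mp<j<e$ avoid wire $0$ and commute with $K$. The bridge $Y_{mp}$, if present, is then erased. It remains to treat $KX_0\cdots X_{mp-1}\bullet_{mp}C$. The part to the left of $C$ is removed by (R3) if $m=0$. It is a positive string, up to (M2) and (M3), if $m=1$. It is a spiral if $m\ge2$, and we unwind it. In each case we obtain a core.
\end{proof}

Now we prove Theorem~\ref{thm:exist}.
\begin{proof}
After moves and an isotopy, every internal vertex has degree 1 or 3, no edge has a vertical tangent, and every trivalent vertex has edges on both its left and its right. (Where an edge turns back, insert a vertex carrying a leaf of its own color.) Sweep the cylinder from right to left, starting with $|R|$ plain wires and meeting one vertex at a time. A leaf is a new lollipop or a cap. A trivalent vertex is a lollipop followed by a bridge, or a bridge followed by a cap. All the partial graphs inherit a perfect orientation, so they are good by Lemmas~\ref{lem:bridge} and~\ref{lem:cap}.
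\end{proof}

\section{Proof of Theorem~\ref{thm:unique}}\label{sec:unique}

\subsection{Recovering the bridges}

Choose a matrix over $\R(\zeta)$ with Pl\"ucker coordinates $D_J$, and call its columns $v_i$. Extend them to $\Omega$ by $v_{i^*}=v_i$ and $v_{Ti}=\zeta^{-1}v_i$, where $T$ is the upward deck transformation. We regard the $v_i$ as vectors over $\R$, and all spans below are real. The measurements determine this configuration up to a linear isomorphism and the signs of the vectors. The next lemma is a periodic version of the description of bridges in \cite[Section 7]{L}.

\begin{lemma}\label{lem:span}
For a network on a standard graph, $f(i)$ is the least $j\ge i$ such that $v_i\in\Span\{v_h: i<h\le j\}$. If the last step in building the graph is a bridge, the measurements also determine the weight of that bridge, in the gauge where its two boundary edges have weight 1.
\end{lemma}
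\begin{proof}
We follow the construction of the graph.

\emph{Cores.} Take the source set $L$, with the positive strings directed upward, and use the matrix $A(N)$. The left vectors are the standard basis vectors times powers of $\zeta$. Let $j$ be on the right. The Laurent expansion of $v_j$ at $\zeta=0$ writes it as a formal sum of left vectors $v_i$. The coefficients are signed sums over the paths from $i$ to $j$ on the cover. The highest source from which $j$ can be reached is $f(j)$, and the only path from it is the reversed strand. So the highest vector in the expansion is $v_{f(j)}$.

For $j<h<f(j)$, the vertex $h$ is a right vertex below $j$ or a left vertex below $f(j)$. So $v_{f(j)}$ does not occur in the expansion of $v_h$, and $v_j$ is not in the span of these $v_h$. On the other hand, choose a polynomial $g$ with $g(0)=1$ such that $gv_j$ has Laurent polynomial entries. Then $gv_j$ is $v_j$ plus a combination of its lower translates. It is also a finite combination of left vectors no higher than $v_{f(j)}$. This proves the claim for $j$. Left vertices are treated in the same way, with source set $R$ and expansions at $\zeta=\infty$.

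\emph{Lollipops.} A black lollipop adds zero vectors. A white lollipop adds vectors that are independent of each other and of the rest. The old vectors change at most by signs and by the $\R$-linear substitution $\zeta\mapsto-\zeta$.

\emph{Bridges.} Attach $X_i$ at a descent, with weight $t$ from white to black. If $i+1\in J$ and $i\notin J$, then $Z_J$ increases by $tZ_{J-(i+1)+i}$, with an extra factor $\zeta^{\pm1}$ if the bridge crosses the cut. The other $Z_J$ are unchanged. So $v_{h+1}$ is replaced by
$$v'_{h+1}=v_{h+1}+\tau v_h\qquad\text{for all }h\equiv i,\text{ where }\tau=\pm t.$$
If the bridge crosses the cut, we use here that the sign $(-1)^{|J\cap R|}$ from $D_J$ and the sign from reordering the columns have a product that does not depend on $J$.

For $h\not\equiv i$, the spans of the intervals $(h,j]$ are unchanged. This proves the claim away from $i$ and $i+1$. It also shows that the spaces $U_j=\Span\{v_h:i+1<h\le j\}$ are unchanged. Let $f$ be the old strand map, so that $f(i+1)<f(i)$. By induction, $v_{i+1}$ first lies in $U_j$ at $j=f(i+1)$, and $v_i$ first lies in $U_j$ at $j=f(i)$. Hence $\alpha v_i+\beta v_{i+1}$ first lies in $U_j$ at $j=f(i)$ whenever $\alpha\ne0$. So $v'_{i+1}$ first lies in $U_j$ at $j=f(i)$, and $v_i$ first lies in $U_j+\R v'_{i+1}$ at $j=f(i+1)$, as required.

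Finally, $\tau$ is the only real number for which $v'_{i+1}-\tau v_i$ lies in some $U_j$ with $j<f(i)$. So $t=|\tau|$ is determined.
\end{proof}

\subsection{Recovering the core}

\begin{lemma}\label{lem:coreunique}
Two weightings of a core are equal if they satisfy $Z\doteq Z'$ and give each closed strand the same weight.
\end{lemma}
\begin{proof}
We use induction on the number of strings. If there are none, $Z$ gives the weight of each wire. Otherwise, using $\sigma$, assume that the leftmost string $S$ is positive, and let $\mu$ be its weight. Direct the wires to the right and $S$ upward.

At $\zeta=1/\mu$ the product of the numbers $w_e\zeta^{\inn(e)}$ around $S$ is 1. So there is a positive function $\phi$ on $L$ and the vertices of $S$ such that $w_e\mu^{-\inn(e)}=\phi(y)/\phi(x)$ for each edge $e$ from $x$ to $y$ among them. Fix $j\in R$, and let $i\in L$. A flow counted by $Z_{L-i+j}$ starts at $i$ and follows the unique simple arc of $S$ to some white vertex $h$, where it leaves $S$. This part contributes $\phi(h)/\phi(i)$, and the possibilities for the rest of the flow do not depend on $i$. Therefore
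$$\frac{\phi(i')}{\phi(i)}=\frac{Z_{L-i+j}(1/\mu)}{Z_{L-i'+j}(1/\mu)}\qquad(i,i'\in L),$$
and both values on the right are positive. These ratios and $\mu$ determine the weights on $S$ and on the left boundary edges, up to gauge transformations at the vertices of $S$. We count the weights of the edges to the right of $S$ as part of the rest of the network. Then both networks begin with the same weighted string.

The matrix $Z^S$ of this string is block diagonal, with one block for each number $d$ of wires pointing left. By Lemma~\ref{lem:flow}, that block is the $d$th compound of the string's matrix $(M_{ij}((-1)^d\zeta))$, up to a scalar and the signs of rows and columns. The latter matrix is invertible because $Z^S_R\ne0$. So we can cancel $Z^S$ and apply induction to the remaining strings.
\end{proof}

Now we prove Theorem~\ref{thm:unique}.
\begin{proof}
By Lemma~\ref{lem:span}, the two graphs have the same map $f$. If one has a lollipop, so does the other, and we remove it from both. If there is no lollipop but there is an ascent $i$, Lemma~\ref{lem:exchange} brings a bridge $X_i$ to the boundary of both graphs. The two bridges have the same weight by Lemma~\ref{lem:span}, and we remove them. A bridge acts on the columns by an invertible operation, so the smaller networks again have the same measurements. Continuing, we reach two cores, by Lemma~\ref{lem:facts}(e).

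If the cores are empty, we are done. Otherwise, by Lemma~\ref{lem:core}, they have the same $Z$ and the same multisets $\{\mu_a\}$ and $\{\nu_b\}$. Use Lemma~\ref{lem:rel}(d) and Theorem~\ref{thm:R} to give their strings the same sequence of signs and weights. A core is determined by its sequence of signs and by $f$, which records the twisting of the wires. So the graphs now coincide, and the weightings coincide by Lemma~\ref{lem:coreunique}. This proves part 1.

For part 2, undo the steps of one construction of the common graph, in reverse order. No moves or R-matrices are needed, and the same two lemmas show that all weights agree.
\end{proof}

\section{Proof of Theorems~\ref{thm:all} and~\ref{thm:fibers}}\label{sec:mainproof}

All the listed transformations preserve the measurements, so Theorem~\ref{thm:all} follows from Theorems~\ref{thm:exist} and~\ref{thm:unique}. For Theorem~\ref{thm:fibers} we must see what the reduction procedure does to a minimal graph. Some care is needed because the procedure creates leaves.

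Call an edge of a graph $H$ \emph{dead} if it disappears when we repeatedly delete leaves together with their edges, and \emph{live} otherwise. No flow contains a dead edge, so its direction is the same in all perfect orientations. Let $H^\circ$ consist of the live edges, with a lollipop at each boundary vertex that has lost its edge: white for a source and black for a sink. Call $H$ \emph{tame} if $H^\circ$ is minimal and no dead edge is special at a vertex that has a live edge. In that case $H$ and $H^\circ$ have the same weightings and the same measurements.

\begin{lemma}\label{lem:tame}
Neither (R1) nor (U) applies to a tame graph $H$. A move, (R2), or (R3) keeps $H$ tame and changes $H^\circ$ by at most one move.
\end{lemma}
\begin{proof}
A digon, or a closed strand going around the cylinder several times, would survive in $H^\circ$. This excludes (R1) and (U).

In (M1) the four sides of the square are live. If one of the four outer edges were dead, then (M3) and (M2) would produce a digon in $H^\circ$. So the move is also a square move in $H^\circ$.

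The claim is clear for (M3). It is also clear for (M2), except at a dead edge $uv$ where $u$ has live edges. Such a move leaves $H^\circ$ unchanged. The edge $uv$ is special at exactly one of its ends. So it is not special at $u$ if and only if the other edges at $v$ are not special at $v$. Thus the graph is tame before the contraction if and only if it is tame after it.

In (R2) the edge of the leaf is special at both ends, so the neighbor of the leaf has no live edges. Hence (R2), like (R3), affects only dead edges, and it does not change the directions of those that remain.
\end{proof}

Now we prove Theorem~\ref{thm:fibers}.
\begin{proof}
Apply the transformations of Theorem~\ref{thm:exist} to the tame graph $G$. By Lemma~\ref{lem:tame}, until the first pruning the current graph $H$ is tame and $H^\circ\sim G$.

Suppose a pruning occurs. Then $G$ is not conducting. Rescaling an edge of a cycle in the pruned part changes the weighting but not the measurements, so every fiber is infinite.

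Suppose no pruning occurs. We reach a standard graph $H$. Its leaves, other than lollipops, have neighbors of their own color and are removed by (M2). So $G\sim H^\circ\sim H$, and we may assume that $G$ is standard. It is conducting exactly when its core is nonempty. If the core is empty, then $k=\ell=0$, and the measurements determine the weighting by Theorem~\ref{thm:unique}(2). This proves the statement about graphs that are not conducting.

If $G$ is conducting, Theorem~\ref{thm:unique} shows that the weights of the closed strands embed each fiber in the set of rearrangements of one list $(\mu_1,\dots,\mu_k;\nu_1,\dots,\nu_\ell)$ under $S_k\times S_\ell$. Every rearrangement occurs. Indeed, to exchange the weights of two consecutive strings of the same sign, make them adjacent by Lemma~\ref{lem:rel}(d), apply the R-matrix, and undo the moves. This proves parts 1 and 2. For part 3, the other graph is also conducting, and so it too is move-equivalent to a standard graph. Now apply Theorem~\ref{thm:unique}(1).
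\end{proof}

\section{Spiral proofs}\label{sec:spiral}

\subsection{Proof of Proposition~\ref{prop:unwind}}

The proof of the following lemma is the Aissen--Schoenberg--Whitney argument, as adapted to loop groups in~\cite{LP1}. A $\Z\times\Z$ matrix is \emph{periodic} if $a_{u+r,v+r}=a_{uv}$.

\begin{lemma}\label{lem:factor}
Let $A$ be a periodic totally nonnegative matrix, and let $m\ge1$. Suppose that $a_{uv}=0$ unless $0\le v-u\le m$, and that $a_{uu}>0$ and $a_{u,u+m}>0$ for all $u$. Then $A$ is a product of $m$ periodic upper bidiagonal matrices with positive entries on both diagonals.
\end{lemma}
\begin{proof}
For an upper triangular matrix $A$ with positive diagonal, let $A^\dagger$ have the entries $(-1)^{v-u}(A^{-1})_{uv}$. This operation is an involution. By Jacobi's identity, applied to finite principal blocks, it preserves total nonnegativity. Put $B=A^\dagger$.

We claim that $b_{uv}>0$ for $u\le v$. If $b_{uv}=0$, the $2\times2$ minors give $b_{u'v'}=0$ for all $u'\le u$ and $v'\ge v$. By periodicity $A^{-1}$ then has a last nonzero diagonal. Its product with the $m$th diagonal of $A$ gives a nonzero off-diagonal entry of $AA^{-1}$, a contradiction.

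The ratios $b_{uv}/b_{u+1,v}$ are nonincreasing in $v$, so they have limits $t_u\ge0$, and $t_{u+r}=t_u$. Fix $z\in\Z$. In the rows $u\le z$, column $v$ of $B$ divided by $b_{zv}$ converges to $\beta_u=t_ut_{u+1}\cdots t_{z-1}$. From $AA^{-1}=I$ we get
$$\sum_{s=0}^m(-1)^sa_{u,u+s}\,\beta_{u+s}=0\qquad(u\le z-m).$$
If some $t_u$ were zero, then $\beta_u$ would vanish for all sufficiently small $u$. This recurrence would give $\beta_z=0$, whereas $\beta_z=1$. So all $t_u$ are positive.

Define $B'$ by $b'_{uv}=b_{uv}-t_ub_{u+1,v}$. By row operations, a minor of $B'$ in the rows $u,\dots,z-1$ equals the determinant formed by the same columns of $B$ and the final column $\beta$, in the rows $u,\dots,z$. This is a limit of nonnegative numbers. An invertible upper triangular matrix whose minors in consecutive rows are nonnegative is totally nonnegative \cite[Section 2]{A}. So $B'$ and $A'=(B')^\dagger$ are totally nonnegative.

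We have $A=A'W$, where $W$ is upper bidiagonal with entries $1$ and $t_u$. Thus $a_{uv}=a'_{uv}+a'_{u,v-1}t_{v-1}$. Since all terms are nonnegative, $a'_{uv}=0$ for $v-u\ge m$, and $a'_{u,u+m-1}>0$. We finish by induction, absorbing the last diagonal matrix into one of the factors.
\end{proof}

Now we prove Proposition~\ref{prop:unwind}.
\begin{proof}
Using $\sigma$, it suffices to treat the first kind of spiral. Direct its wires to the left and its vertical edges upward. This orientation is perfect and acyclic. On the cover, give the source and the sink on wire $ap+b$ the number $ar+b$, for $1\le b\le r$. Let $a_{uv}$ be the total weight of the paths from source $u$ to sink $v$. This matrix is periodic and upper triangular with positive diagonal. It is totally nonnegative by Lindstr\"om's lemma.

Read the vertical edges from left to right as the crossings of a wiring diagram. Each line starting at a multiple of $p$ climbs past $mp$ of the other lines, and those other lines never cross each other. Reversed, they are the highest paths from the sources. The line from $0$ to $mp$ passes the lines belonging to the sinks $1,\dots,mp$. So the line of sink $mp+1$ ends on wire $mp+1$, at source $mr+1$. It follows that the highest path from each source $u$ ends at the sink $u+m$.

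Lemma~\ref{lem:factor} now applies. Each bidiagonal factor is the path matrix of a positive string whose wires point left. The resulting core and the spiral are acyclic and have the same path sums on the cover. So they have the same $M_{ij}$, and both have $Z_R=1$. By Lemma~\ref{lem:flow} they have the same $Z$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:needed}}

\begin{proof}
To a graph, associate the set of measurements of all its weightings. Moves, reductions, and prunings are surjective on weightings, and R-matrices do not alter the graph. So none of them changes this set.

On one wire, with the source on the right, the measurement is $q(-\zeta)$, where $q$ is the generating polynomial of paths. For the core with $m$ strings, $q$ can be $(1+\zeta)^m$. For the spiral, let $u_j$ be the total weight of the paths from the white end of the $j$th vertical edge to the sink, with an extra factor $s$ for each vertical edge used. Then
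$$u_j=\alpha_j\,s\,u_{j-1}+\beta_j\,u_{j-2},\qquad u_{-1}=1,\quad u_{-2}=0,$$
with $\alpha_j,\beta_j>0$, and $q(s^2)$ is a positive multiple of $u_{2m-1}$. After the substitution $s=\sqrt{-1}\,x$ and rescaling, this is the three-term recurrence of a sequence of orthogonal polynomials. So the roots of $u_{2m-1}$ are simple, and $q$ has $m$ distinct roots for every weighting. The two graphs therefore have different sets of measurements. The other spiral is handled by $\sigma$.

Finally, every transformation other than (P) preserves $Z$ up to $\doteq$. A single cycle around the cylinder has $Z_\emptyset\doteq1+\mu\zeta$, while the empty network has $Z_\emptyset=1$. These two networks have the same measurements, so (P) is needed.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} T. Ando, \emph{Totally positive matrices}, Linear Algebra Appl., {\bf 90} (1987) 165--219.
\bibitem{ABCGPT} N. Arkani-Hamed, J. Bourjaily, F. Cachazo, A. Goncharov, A. Postnikov, and J. Trnka, \emph{Scattering amplitudes and the positive Grassmannian}, arXiv:1212.5605.
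\bibitem{C} S. Chepuri, \emph{Plabic R-matrices}, Publ. Res. Inst. Math. Sci., {\bf 56} (2020). Numbering follows the April 2018 version, arXiv:1804.02059.
\bibitem{GG} P. Galashin and T. George, \emph{Move-reduced graphs on a torus}, arXiv:2212.12962.
\bibitem{GSV} M. Gekhtman, M. Shapiro, and A. Vainshtein, \emph{Poisson geometry of directed networks in an annulus}, J. Eur. Math. Soc., {\bf 14} (2012) 541--570.
\bibitem{GR} T. George and S. Ramassamy, \emph{Discrete dynamics in cluster integrable systems from geometric $R$-matrix transformations}, arXiv:2208.10306.
\bibitem{GK} A. Goncharov and R. Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er., {\bf 46} (2013) 747--813.
\bibitem{L} T. Lam, \emph{Totally nonnegative Grassmannian and Grassmann polytopes}, Current Developments in Mathematics 2014, 51--152.
\bibitem{LP1} T. Lam and P. Pylyavskyy, \emph{Total positivity in loop groups, I: Whirls and curls}, Adv. Math., {\bf 230} (2012) 1222--1271.
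\bibitem{LP2} T. Lam and P. Pylyavskyy, \emph{Crystals and total positivity on orientable surfaces}, Selecta Math., {\bf 19} (2013) 173--235.
\bibitem{M} J. Machacek, \emph{Boundary measurement matrices for directed networks on surfaces}, arXiv:1609.07525.
\bibitem{P} A. Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.
\bibitem{T} K. Talaska, \emph{Determinants of weighted path matrices}, arXiv:1202.3128.
\end{thebibliography}

\end{document}
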